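\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Energy of gravitational radiation in space-times without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective energy tensor and conservation law known for plane-symmetric
gravitational radiation are freed from the assumption of symmetry. An effective
energy tensor obeying the dominant energy condition is attached to any closed
spatial surface. Added to the matter tensor, it gives the exact change of the
Hawking energy under every deformation if and only if the surface satisfies two
elliptic conditions. Such surfaces are shown to foliate, in a locally unique
way, every space-time close to a compact non-resonant region with periodic
plane symmetry or spherical symmetry. This covers plane waves of any strength,
colliding waves of any strength with short enough periods, and Schwarzschild
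black holes on both sides of the horizon. For suitably decaying perturbations
of the latter, the law extends from the horizon to spatial infinity. For weak
waves travelling in any direction, the components entering the law reproduce
those of the Isaacson tensor.
\end{abstract}
\maketitle

\section{Introduction}
The energy carried by gravitational radiation is well understood far from the
source, and for weak short waves, where it is given by the Isaacson tensor
\cite{Isa}. In strong fields, exact conservation laws have mostly depended on
symmetry. The model is spherical symmetry, with its Kodama vector and first law
\cite{Kod,1st}, but this admits no gravitational radiation. Hayward found
analogues which do, in cylindrical symmetry \cite{cyl} and then in plane
symmetry with both polarizations \cite{pl}. There the radiation has an
effective energy tensor $\Theta$ which satisfies the dominant energy condition.
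Together with the matter tensor $T$ and a preferred time vector, it forms a
conserved current whose charge is the Hawking energy $E$ \cite{Haw}.

Without symmetry, laws of this type are known along particular hypersurfaces.
They hold on dynamical horizons \cite{AK,bhd} and along uniformly expanding
flows \cite{gr,BHMS}, with further monotonicity results for time-flat surfaces
\cite{BJ,BJM}. In each case the deformation of the surface is restricted, and
the spatial flows of \cite{BHMS} obey a forward-backward parabolic system with
no general local existence theory. Foliations or hypersurfaces adapted to the
Hawking energy have been constructed in null \cite{Sau,Ale} and spatial
\cite{LMS,Amb,PD1,Ell} settings. Recently Pe\~nuela Diaz \cite{PD2} obtained
monotonicity in all area-increasing directions, for surfaces which are critical
for $E$ at fixed area. By their definition, however, no energy flows through
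those surfaces at fixed area. Kodama-like vectors are also known for special
axisymmetric metrics \cite{DV}. None of these results appears to give a law
valid in all directions, throughout a four-dimensional region, for an open set
of radiating metrics.

This article gives such a law, with that of \cite{pl} as its plane-symmetric
case. The tensor $\Theta$ is defined for an arbitrary closed surface, and the
surfaces on which it accounts for every change in $E$ are characterized
exactly. They will be called balanced. Foliations by balanced surfaces are then
shown to exist for all metrics near a wide class of symmetric ones, in trapped
and untrapped regions alike. The agreement with the Isaacson tensor extends
from normally incident to oblique waves.

The method is to constrain the surface and leave its deformation free. Two
Poisson equations fix a potential and a null frame. The first is modelled on the
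condition of constant mass aspect \cite{CK,Sau} and on an equation for the
lapse in \cite{BHMS}; the second is a weighted form of the time-flat condition
\cite{BJ}. The two rescaled null expansions are then required to be constant.
The idea of solving for a surface and its frame together also underlies the GCM
spheres of Klainerman and Szeftel \cite{KS}, which obey different conditions.
The conservation law is exact and needs no smallness assumption. The existence
result is perturbative, and requires an explicit non-resonance condition on the
background.

\section{Surface variables and field equations}
The space-time metric $g$ is smooth with signature $(-+++)$, and its Einstein
tensor is $8\pi T$. A surface $S$ will always be closed, connected and spatial,
with future-pointing null normals $e_\pm$ such that $g(e_+,e_-)=-1$. Subscripts
$\pm$ on $T$ denote contraction with $e_\pm$. The induced metric $h$ has
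covariant derivative $D$, Laplacian $\Delta$ and Gaussian curvature $K$, and is
used for all tangential contractions. For $X$ tangent to $S$,
\begin{equation}
\nabla_Xe_\pm=b_\pm(X)\pm\omega(X)e_\pm,\qquad
b_\pm=\sigma_\pm+\tfrac12\theta_\pm h
\end{equation}
defines the expansions $\theta_\pm$, the trace-free shears $\sigma_\pm$ and the
normal connection $\omega$. A boost $e_\pm\mapsto e^{\pm\beta}e_\pm$ sends
$b_\pm\mapsto e^{\pm\beta}b_\pm$ and $\omega\mapsto\omega+D\beta$, so
$P=\theta_+\theta_-$ is invariant. If $\mathcal K$ is the space-time sectional
curvature of the tangent plane, the Gauss equation reads
\begin{equation}
K+\tfrac12P=\mathcal K+\sigma_+\cdot\sigma_-.\label{gauss}
\end{equation}

Let $\delta=\delta_\xi$ be the variation along an arbitrary normal vector
$\xi=f_+e_++f_-e_-$, with $e_\pm$ transported so that $Z_\pm=\nabla_\xi e_\pm$
is tangential. Then $Z_\pm=(D\mp\omega)f_\mp$,
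$\delta h=2(f_+b_++f_-b_-)$, the area form changes at the rate
$\theta_\xi=f_+\theta_++f_-\theta_-$, and
\begin{eqnarray}
&&\delta\theta_\pm=(D\mp\omega)^2f_\mp
-\left(\tfrac12\theta_\pm^2+|\sigma_\pm|^2+8\pi T_{\pm\pm}\right)f_\pm
-\left(K+P-8\pi T_{+-}\right)f_\mp\label{dth}\\
&&\delta\omega(X)=b_-(X,Z_+)-b_+(X,Z_-)-g(R(\xi,X)e_+,e_-)\label{dom}\\
&&\delta K=\sum_\pm\left(D^iD^j(f_\pm\sigma_{\pm ij})
-\tfrac12\Delta(f_\pm\theta_\pm)-Kf_\pm\theta_\pm\right).\label{dK}
\end{eqnarray}
Here $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and for any one-form $\zeta$,
\begin{equation}
(D-\zeta)^2f=\Delta f-2\zeta\cdot Df+(|\zeta|^2-D\cdot\zeta)f.\label{op}
\end{equation}

These equations are standard \cite{BHMS,PD2}, and the signs can be checked as
follows. Take tangent vectors $X,Y$ commuting with $\xi$. Differentiating
$g(e_\pm,X)=0$ gives $Z_\pm$. Commuting $\nabla_\xi$ with $\nabla_X$ gives
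(\ref{dom}) and
\begin{equation}
\delta b_\pm(X,Y)=g(R(\xi,X)e_\pm,Y)+\big((D_X\mp\omega(X))Z_\pm\big)\cdot Y
+b_\pm(X)\cdot(f_+b_++f_-b_-)(Y).
\end{equation}
The trace of the curvature term is
$-8\pi T_{\pm\pm}f_\pm+(8\pi T_{+-}-\mathcal K)f_\mp$. Allowing for $\delta h$
in the trace and using (\ref{gauss}) gives (\ref{dth}). Equation (\ref{dK}) is
the usual variation of curvature in two dimensions.

\section{Effective energy tensor without symmetry}
For a surface of area $A$, the area radius and Hawking energy are
\begin{equation}
r=\sqrt{A/4\pi},\qquad E=\frac r{8\pi}\oint\left(K+\tfrac12P\right).\label{E}
\end{equation}
The mean value of $K+\frac12P$ is therefore $m=2E/r^3$, and
\begin{equation}
\Delta\lambda=m-K-\tfrac12P\label{lam}
\end{equation}
determines a potential $\lambda$ up to a constant. Next choose the null normals
so that
\begin{equation}
D\cdot(e^{-2\lambda}\omega)=0,\qquad\hbox{that is,}\qquad
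D\cdot\omega=2\omega\cdot D\lambda.\label{frame}
\end{equation}
Starting from any frame, the required boost solves
$D\cdot(e^{-2\lambda}D\beta)=-D\cdot(e^{-2\lambda}\omega)$, so it exists and is
unique up to a constant. This frame is used from now on. Neither equation
restricts the surface.

Let $\sigma_a$ be the tensor-valued normal one-form with components
$\sigma_\pm$. The effective energy tensor is defined as
\begin{equation}
8\pi\Theta_{ab}=\sigma_a\cdot\sigma_b
-\tfrac12g_{ab}\,\sigma^c\cdot\sigma_c-W(g_{ab}-h_{ab}),\qquad
W=|D\lambda|^2+|\omega|^2.\label{Th}
\end{equation}
It is independent of the two free constants, so it depends only on $S$ and $g$.
Its non-zero components are
\begin{equation}
8\pi\Theta_{\pm\pm}=|\sigma_\pm|^2,\qquad8\pi\Theta_{+-}=W,\qquad
8\pi\Theta_{ij}=(\sigma_+\cdot\sigma_-)h_{ij}.\label{comp}
\end{equation}
The normal components resemble those used along special flows
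\cite{bhd,gr,BHMS}, but here they involve no choice of flow.

The dominant energy condition holds for $\Theta$. In an orthonormal basis of
trace-free tensors, the shear terms in (\ref{Th}) are a sum of two tensors of
the scalar-field form $\alpha_a\alpha_b-\frac12g_{ab}\alpha^c\alpha_c$, each of
which satisfies it. The remaining term is non-negative on any two future-causal
vectors, because their normal projections are future-causal.

For comparison, the plane-symmetric metric of \cite{pl} is
\begin{equation}
ds^2=-2e^{2\gamma}dx^+dx^-+A\left(e^{2\phi}\sec2\chi\,dy^2
+2\tan2\chi\,dy\,dz+e^{-2\phi}\sec2\chi\,dz^2\right)\label{met}
\end{equation}
with coefficients depending on $x^\pm$ only. Identify $(y,z)$ under a lattice,
scaling them so that $A$ is the area of the resulting tori. On these tori
$\omega=D\lambda=0$. Writing $h=A\hat h$, the squared shear along a normal
coordinate vector $\partial$ is
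$-\frac12\det(\partial\hat h)=2\sec^22\chi\,((\partial\phi)^2+(\partial\chi)^2)$.
Hence
\begin{equation}
\sigma_a\cdot\sigma_b
=2\sec^22\chi\,(\nabla_a\phi\nabla_b\phi+\nabla_a\chi\nabla_b\chi)
\end{equation}
and (\ref{Th}) is exactly the tensor of \cite{pl}, including its transverse
pressure.

\section{Conservation of energy}
The results are stated first and derived afterwards. Set ${*}e_\pm=\pm e_\pm$
and $V=\frac43\pi r^3$. The time vector is the rescaled dual of the mean
curvature vector, as in \cite{gr,Anc}:
\begin{equation}
k=\tfrac12r(\theta_+e_--\theta_-e_+).\label{k}
\end{equation}
The energy-momentum density $j$ is the normal part of the vector
$-(T+\Theta)\cdot k$. A surface is called {\em balanced} if both functions
\begin{equation}
c_\pm=e^\lambda\theta_\pm\label{bal}
\end{equation}
are constant on it. The constants may have either sign or vanish. Symmetry
spheres are balanced. So are spatial toroidal orbits of two commuting Killing
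vectors, with or without twist, since invariant functions on them are constant
and invariant one-forms are divergence-free.

The first main result is the following. {\em In any space-time, the identity
\begin{equation}
\delta_\xi E=\oint(T+\Theta)(k,{*}\xi)\label{law}
\end{equation}
holds for every normal deformation $\xi$ of $S$ if and only if $S$ is
balanced.}

In terms of a work density and an energy flux,
\begin{equation}
w=(T+\Theta)_{+-},\qquad
\psi(e_\pm)=-\tfrac12r\theta_\mp(T+\Theta)_{\pm\pm},
\end{equation}
the identity is a first law:
\begin{equation}
\delta_\xi E=\oint\psi(\xi)+\oint w\,\tfrac12r\theta_\xi,\qquad
\delta_\xi V=\oint\tfrac12r\theta_\xi.\label{first}
\end{equation}
In plane symmetry it becomes $dE=A\psi+w\,dV$, as in \cite{pl}. In general the
gravitational field also does work, through $W$.

Suppose that $T$ satisfies the dominant energy condition and that
$\theta_+\ge0\ge\theta_-$ on a balanced surface. For any outward achronal
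deformation, $f_+\ge0\ge f_-$, both $k$ and ${*}\xi$ are future-causal. Thus
$\delta_\xi E\ge0$, however $f_\pm$ vary over the surface.

The law also has a differential form. {\em In a region smoothly foliated by
balanced surfaces, there are unique vector fields $k'$, $j'$, tangent to the
leaves and gradients on each leaf, such that}
\begin{equation}
\nabla\cdot(k+k')=0,\qquad\nabla\cdot(j+j')=0.\label{div}
\end{equation}
The charges are $V$ and $E$. The added fields only redistribute these
quantities within a leaf, and have no flux through a hypersurface made of
leaves. They vanish in plane symmetry.

Finally, let $\langle\,\rangle_S$ denote the mean over $S$ and define the
surface gravity by
$\kappa=-\frac12r\langle e^{-\lambda}\delta_\xi\theta_++\frac12P\rangle_S$ with
$\xi=e^\lambda e_-$. For (\ref{met}) this is
$-e^{-2\gamma}\partial_+\partial_-r$, as in \cite{pl}. In general,
\begin{equation}
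\kappa=\frac E{r^2}-4\pi r\langle w\rangle_S.\label{sg}
\end{equation}

To derive (\ref{law}), note that $\oint K$ is a topological invariant and that
$\delta r/r=\oint\theta_\xi/2A$. Varying (\ref{E}) therefore gives
\begin{equation}
\delta E=\frac r{16\pi}\oint\left((m+P)\theta_\xi
+\theta_-\delta\theta_++\theta_+\delta\theta_-\right).
\end{equation}
Insert (\ref{dth}), use the fact that $(D+\omega)^2$ and $(D-\omega)^2$ are
adjoint, and apply (\ref{lam}):
\begin{equation}
\delta E=\frac r{16\pi}\oint\sum_\pm f_\pm\Big((D\mp\omega)^2\theta_\pm
+\theta_\pm(\Delta\lambda+8\pi T_{+-})
-\theta_\mp(|\sigma_\pm|^2+8\pi T_{\pm\pm})\Big).\label{var}
\end{equation}
Up to this point the calculation is equivalent to Lemma 3 of \cite{BHMS}. Now
put $\zeta_\pm=D\lambda\pm\omega$, so that
$(D\mp\omega)^2\theta_\pm=e^{-\lambda}(D-\zeta_\pm)^2c_\pm$. The frame
condition (\ref{frame}) gives, for both signs,
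\begin{equation}
|\zeta_\pm|^2-D\cdot\zeta_\pm
=W-\Delta\lambda\mp(D\cdot\omega-2\omega\cdot D\lambda)=W-\Delta\lambda.
\end{equation}
By (\ref{op}), the terms in $\Delta\lambda$ then cancel from (\ref{var}). Since
\begin{equation}
(T+\Theta)(k,{*}\xi)=\tfrac12r\sum_\pm f_\pm
\big(\theta_\pm(T+\Theta)_{+-}-\theta_\mp(T+\Theta)_{\pm\pm}\big),
\end{equation}
one obtains, for any surface,
\begin{equation}
\delta_\xi E=\oint(T+\Theta)(k,{*}\xi)+\frac r{16\pi}\oint e^{-\lambda}
\sum_\pm f_\pm\left(\Delta c_\pm-2\zeta_\pm\cdot Dc_\pm\right).
\end{equation}
The last integral vanishes for all $f_\pm$ exactly when
$\Delta c_\pm=2\zeta_\pm\cdot Dc_\pm$. By the strong maximum principle, this
holds exactly when $c_\pm$ are constant. The first main result and
(\ref{first}) follow.

For (\ref{div}), label the leaves locally by $(x^0,x^1)$ and write the volume
form as $\varepsilon=J\,dx^0\wedge dx^1\wedge\mu$, where $\mu$ is the area form
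and $J>0$. By (\ref{law}), $\delta_\xi E=-\oint g(j,{*}\xi)$. In other words,
integrating the three-form $j\cdot\varepsilon$ over the leaves gives the
one-form $dE$ on the space of leaves, up to an orientation sign. Integration
over closed leaves commutes with $d$, so $\oint J\,\nabla\cdot j=0$ on each
leaf. Hence
\begin{equation}
D\cdot(JDv)=-J\,\nabla\cdot j
\end{equation}
determines $j'=Dv$ uniquely. A tangential field has
$\nabla\cdot j'=J^{-1}D\cdot(Jj')$, so $j+j'$ is conserved. The same argument
applies to $k$, as $\delta_\xi V=-\oint g(k,{*}\xi)$. In plane symmetry the
sources are constant on each leaf with zero integral, so $k'=j'=0$.

For (\ref{sg}), equation (\ref{dth}) with $\xi=e^\lambda e_-$ gives
\begin{equation}
e^{-\lambda}\delta_\xi\theta_++\tfrac12P
=D\cdot\zeta_-+|\zeta_-|^2+8\pi T_{+-}-K-\tfrac12P.
\end{equation}
Its mean is $8\pi\langle w\rangle_S-m$, because (\ref{frame}) implies
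$\oint\omega\cdot D\lambda=0$.

\section{Existence of balanced foliations}\label{exist}
It remains to show that balanced foliations survive the loss of symmetry. Let
$g_0$ be a metric on $Q\times S$, where $Q\subset\mathbb R^2$ is open with
coordinates $x=(x^0,x^1)$ and $x^0$ is a time function. Either $S$ is a torus
and $g_0$ is of the form (\ref{met}), or $S$ is a sphere and $g_0$ is
spherically symmetric. Write $S_x=\{x\}\times S$.

Consider a non-constant Fourier mode or spherical harmonic on $S_x$, with
$-\Delta=p^2$. On a torus let $s_\pm=\sigma_\pm(\hat p,\hat p)$, where $\hat p$
is the unit wave vector, and on a sphere let $s_\pm=0$. Set
\begin{equation}
q=p^2-2K,\qquad N_\pm=|\sigma_\pm|^2+8\pi T_{\pm\pm},\qquad
B=p^2+K+\tfrac32P-8\pi T_{+-}
\end{equation}
and
\begin{equation}
\mathcal M=\begin{pmatrix}
N_+-\theta_+s_+&B+\theta_+s_-&-\theta_+\\
B+\theta_-s_+&N_--\theta_-s_-&-\theta_-\\
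p^2s_+-\frac12q\theta_+&p^2s_--\frac12q\theta_-&p^2+P
\end{pmatrix}.\label{M}
\end{equation}
Call $S_x$ {\em non-resonant} if $\det\mathcal M\ne0$ for every such mode.

The second main result is the following. {\em Let $\Omega\subset Q$ be compact,
with $S_x$ non-resonant for all $x\in\Omega$. Let $g$ be any smooth metric
sufficiently close to $g_0$ in $C^{10}$ on a fixed neighbourhood of
$\Omega\times S$. Then an open set containing $\Omega\times S$ is smoothly
foliated by surfaces balanced for $g$. They are the only balanced surfaces
which are sufficiently small $H^6$ graphs over the $S_x$, $x\in\Omega$.
Non-resonance holds in each of these cases:
\begin{itemize}
\item[(a)] metrics (\ref{met}) depending on $x^+$ alone, including flat
space-time, with any lattice;
\item[(b)] any metric (\ref{met}) on any compact $\Omega$, once the lattice is
scaled down sufficiently;
\item[(c)] the whole Kruskal space-time of positive mass, and shear-free vacuum
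metrics (\ref{met}) with $E>0$, with any lattice.
\end{itemize}}
\noindent No symmetry or energy condition is imposed on $g$, and the radiation
in (a) and (b) may be arbitrarily strong. Nothing is asserted at resonant
surfaces.

For the proof, describe a nearby surface as a graph $\{(x+u(y),y):y\in S\}$,
where $u:S\to\mathbb R^2$ has zero mean. Means and Sobolev norms refer to a
fixed flat or round metric on $S$. Normalize the null normals of the graph by
$dx^0(e_+)=dx^0(e_-)$, then boost them by a function $\beta$. The unknown is
$U=(u,\beta,\lambda)$, with zero mean, in $(H^6)^2\times(H^4)^2$. With $\Pi$
denoting subtraction of the mean, define
\begin{equation}
F(g,x,U)=\Pi\left(e^\lambda\theta_+,\ e^\lambda\theta_-,\
D\cdot\omega-2\omega\cdot D\lambda,\ \Delta\lambda+K+\tfrac12P\right)
\in(H^4)^2\times(H^2)^2.
\end{equation}
If $F=0$, all four expressions are constant. The third constant is zero, as
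seen by multiplying by $e^{-2\lambda}$ and integrating. The fourth is $m$, by
integration. So $F=0$ says precisely that (\ref{lam}) and (\ref{frame}) hold
and the graph is balanced. In particular $F(g_0,x,0)=0$ for all $x$.

The first two entries contain at most two derivatives of $u$ and none of
$(\beta,\lambda)$. The others contain at most three of $u$ and two of
$(\beta,\lambda)$. At most two derivatives of $g$ occur, and $H^2(S)$ is an
algebra. Hence $F$ is $C^2$, with bounded derivatives, for $g$ near $g_0$ in
$C^{10}$, $x$ in a compact set and $U$ small.

Next compute $L=\partial_UF(g_0,x,0)$, writing $u=f_+e_++f_-e_-$. To first
order, the chosen normalization differs from the transport used in
(\ref{dth})--(\ref{dom}) by a boost which is a constant linear combination of
$f_\pm$. Absorb this into $\beta$. Both $\omega$ and the one-forms
$g(R(e_\pm,\cdot)e_+,e_-)$ vanish on $S_x$, by invariance under
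$(y,z)\mapsto(-y,-z)$ or under rotations. Then (\ref{dth})--(\ref{dK}) show
that $L$ acts on each mode separately, with entries
\begin{eqnarray}
&&L_\pm=\theta_\pm(\lambda\pm\beta)-\left(\tfrac12\theta_\pm^2+N_\pm\right)f_\pm
-\left(p^2+K+P-8\pi T_{+-}\right)f_\mp\label{L1}\\
&&L_3=-p^2\left(\beta-\left(\tfrac12\theta_++s_+\right)f_+
+\left(\tfrac12\theta_-+s_-\right)f_-\right)\\
&&L_4=-(p^2+P)\lambda+\sum_\pm\left(\tfrac12q\theta_\pm-p^2s_\pm\right)f_\pm
+\tfrac12(\theta_-L_++\theta_+L_-).\label{L4}
\end{eqnarray}
The last line uses $P=e^{-2\lambda}c_+c_-$. The three combinations
$L_\pm\pm\theta_\pm L_3/p^2$ and $L_4-\frac12(\theta_-L_++\theta_+L_-)$ are free
of $\beta$, and are the components of $-\mathcal M(f_+,f_-,\lambda)^{\rm T}$.
So $L$ is invertible on a mode exactly when $\det\mathcal M\ne0$.

As $p\to\infty$, the map
$(p^2f_\pm,\beta,\lambda)\mapsto(L_\pm,L_3/p^2,L_4/p^2)$ converges, uniformly on
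compact subsets of $Q$, to the invertible triangular map with values
\begin{equation}
\left(\theta_\pm(\lambda\pm\beta)-p^2f_\mp,\ -\beta,\ -\lambda\right).
\end{equation}
These weights are those of the chosen Sobolev spaces. Thus only finitely many
modes can be resonant on a compact set, and non-resonance is an open condition.
On a compact neighbourhood of $\Omega$, $L$ is therefore an isomorphism with
$\|L^{-1}\|\le\Gamma$ for some $\Gamma\ge1$.

Put $\varrho=\|g-g_0\|_{C^{10}}$. The regularity of $F$ and the identity
$F(g_0,x,0)=0$ give
\begin{equation}
\|F(g,x,0)\|\le C\varrho,\qquad
\|\partial_UF-L\|+\|\partial_xF\|\le C(\varrho+\|U\|).
\end{equation}
If $\Gamma^2\varrho$ is small, $U\mapsto U-L^{-1}F$ is then a contraction of the
ball of radius $1/(4C\Gamma)$. Its fixed point is the only zero of $F$ in that
ball. By the implicit function theorem it is $C^1$ in $(g,x)$, and
\begin{equation}
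\|U\|\le C'\Gamma\varrho,\qquad\|\partial_xU\|\le C'\Gamma^2\varrho\label{est}
\end{equation}
with $C'$ independent of $\Gamma$.

The solution is smooth. If $u\in H^{n+2}$ and $\beta,\lambda\in H^n$ with
$n\ge4$, the last two equations are Poisson equations with sources in
$H^{n-1}$, so $\beta,\lambda\in H^{n+1}$. The first two then prescribe the mean
curvature vector of the graph in $H^{n+1}$. This is an elliptic system for $u$,
so $u\in H^{n+3}$. The linearized version of this argument shows that
$\partial_UF$ is invertible in every higher Sobolev space, so $U$ is also smooth
in $x$.

By (\ref{est}), for each $y$ the map $x\mapsto x+u(x,y)$ is $C^1$-close to the
identity. It is therefore a local diffeomorphism, and the image of a fixed
smaller neighbourhood of $\Omega$ contains $\Omega$. Two points of that
neighbourhood with the same image lie within $2\sup|u|$ of each other. The
derivative bound then applies on the segment joining them, so they coincide.
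Hence the graphs form a foliation.

For uniqueness, take any balanced graph which is small in $H^6$, and shift $x$
to make its mean zero. Its $\lambda$ and $\beta$ solve (\ref{lam}) and
(\ref{frame}) with small sources, so they are small in $H^4$. Thus $U$ lies in
the ball above and is the fixed point.

It remains to check the three cases. In (a), $\theta_-$, $\sigma_-$, $T_{--}$,
$T_{+-}$ and $K$ vanish, and (\ref{M}) gives $\det\mathcal M=-p^6$. In (b),
scaling the lattice down makes every non-zero $p$ large without changing the
local geometry, and large $p$ has been treated above. In (c), $N_\pm=s_\pm=0$
and $P=2m-2K$, so $B=q+3m$, $p^2+P=q+2m$ and
\begin{equation}
\det\mathcal M=-B\big(B(p^2+P)-qP\big)
=-(q+3m)\left(q^2+(3m+2K)q+6m^2\right).\label{det}
\end{equation}
This is negative, since $m>0$, $K\ge0$ and $q\ge0$. On a sphere,
$q=(l-1)(l+2)/r^2$ for harmonics of degree $l\ge1$. This completes the proof.
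No division by $\theta_\pm$ has occurred, which is why the foliation passes
through horizons.

\section{Energy outside a black hole}
The estimate (\ref{est}) allows the foliation to be continued to spatial
infinity. In Cartesian coordinates $(t,\vec x)$ with $\rho=|\vec x|$, the
Schwarzschild metric of mass $M>0$ is $g_M=\eta+(2M/\rho)(dt+d\rho)^2$, where
$\eta$ is flat. Let $g$ be a smooth metric on $\rho\ge M$, $|t|\le\rho/2$, with
integrable matter energy density on $t=0$ and
\begin{equation}
\rho^n|\partial^n(g-g_M)|\le\epsilon\,(M/\rho)^\tau,\qquad 0\le n\le10.
\end{equation}
Assume either that $\tau=4$, or that $\tau>\frac12$ and $g$ is invariant under
$\vec x\mapsto-\vec x$. The second case includes slowly rotating Kerr black
holes.

{\em For small $\epsilon$ there is a balanced foliation labelled by
$\rho\ge3M/2$, $|t|\le\rho/4$. It contains a spatial hypersurface $\Sigma$, made
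of leaves and running from a marginal leaf of area $A_0$ to infinity, such that
\begin{equation}
E_{\rm ADM}=\sqrt{\frac{A_0}{16\pi}}+\int_\Sigma(T+\Theta)(k,\hat n).
\label{adm}
\end{equation}
Here $\hat n$ is the future unit normal of $\Sigma$, $E_{\rm ADM}$ is the ADM
energy of $t=0$, and $k$ is future-causal on $\Sigma$.} Under the dominant
energy condition, (\ref{adm}) implies a Penrose inequality for this marginal
surface. That inequality is not claimed as new, a general proof of the
space-time Penrose inequality having been announced \cite{OAI}. The content of
(\ref{adm}) is that the whole excess is the energy of the matter and of
$\Theta$.

To prove this, rescale lengths near each coordinate sphere so that it has unit
radius. The backgrounds then form a compact family, with $m=2M/\rho\in[0,4/3]$.
So $C$ and $C'$ are uniform, and $\varrho=O(\epsilon m^\tau)$. For $l\ge2$,
(\ref{det}) stays away from zero even at $m=0$. For $l=1$, the rows of
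$\mathcal M$ are $(0,3m,-\theta_+)$, $(3m,0,-\theta_-)$ and $(0,0,2m)$. Thus
$\Gamma=O(m^{-2})$ in general. Under the reflection symmetry, $F$ can be
restricted to even functions, which removes $l=1$ and gives $\Gamma=O(1)$. In
either case $\Gamma^2\varrho=O(\epsilon)$, so the construction of Section
\ref{exist} applies uniformly. Solutions obtained at neighbouring scales agree
by uniqueness. The graphs are disjoint because the set of labels is convex and
$\partial_xu=O(\epsilon)$.

The leaves labelled by $t=0$ form a hypersurface which is $C^1$-close to $t=0$,
so their displacement is outward and spatial. As in the background, $c_-<0$
throughout, while $c_+<0$ at $\rho=3M/2$ and $c_+>0$ for $\rho\ge3M$. Start
$\Sigma$ at the last zero of $c_+$, where $E=\sqrt{A_0/16\pi}$. Integrating
(\ref{law}) gives (\ref{adm}) with $\lim E$ on the left.

To identify the limit, let $\alpha=\min(\tau,1)$. In rescaled units, $U$, the
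shears, the Riemann tensor and its derivative are all $O(\rho^{-\alpha})$. By
(\ref{gauss}), the unscaled energies of a leaf and of the corresponding
coordinate sphere differ by $O(\rho^{1-2\alpha})$, which tends to zero. The
extrinsic curvature of $t=0$ contributes to the latter energy at the same
order. What remains is the Riemannian Hawking mass of large coordinate spheres.
For decay rate above $\frac12$ and integrable scalar curvature, this tends to
the ADM energy \cite{SWW}.

The tensor $\Theta$ also detects every vacuum departure from the non-radiating
solutions. {\em If $T=\Theta=0$ on a balanced foliation by spheres or tori with
$E>0$, then the metric is locally that of Schwarzschild or of Taub's
plane-symmetric vacuum, respectively.}

Indeed, (\ref{comp}) gives $\sigma_\pm=\omega=D\lambda=0$, so $\theta_\pm$ and
$K\ge0$ are constant on each leaf. The traced Codazzi equation and $T=0$ then
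remove the curvature term in (\ref{dom}). Hence (\ref{L1})--(\ref{L4}) and
(\ref{det}) apply to the normal displacement $\xi$ from a leaf to its
neighbours, and force $f_\pm$ to be constant. So $\xi$ is parallel in the normal
bundle of each leaf, and the normal metric depends only on the leaf. For two
such displacements and tangent $X$,
\begin{equation}
g([\xi,\xi'],X)=g(\xi,\nabla_X\xi')-g(\xi',\nabla_X\xi)=0,
\end{equation}
so the normal spaces are integrable. Also $\delta h=2(\delta r/r)h$. The metric
is therefore locally a warped product with fibres of constant curvature, and
the Birkhoff--Taub theorem \cite{Taub} identifies the vacuum metrics of that
form.

\section{Linearized radiation in arbitrary directions}
Let $g=\eta+\epsilon\dot g+O(\epsilon^2)$ be a smooth family of metrics,
periodic in $(y,z)$. Take $\dot g$ to be a finite sum of sinusoidal plane waves,
each trace-free and divergence-free, with any null wave covectors allowed by
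the periods. By case (a), the balanced foliation exists on any compact region
for small $\epsilon$, and is differentiable in $\epsilon$. Since $\sigma_\pm$,
$\omega$ and $D\lambda$ vanish at $\epsilon=0$, one has
$\Theta=\epsilon^2\Theta^{(2)}+o(\epsilon^2)$. {\em For normal indices $a,b$,
\begin{equation}
32\pi\langle\Theta^{(2)}_{ab}\rangle
=\langle\partial_a\dot g_{cd}\,\partial_b\dot g^{cd}\rangle,\label{isa}
\end{equation}
where the brackets denote the space-time average.} The right-hand side is
Isaacson's expression \cite{Isa}. Components with a tangential index do not
enter (\ref{law}), and no agreement is claimed for them when the waves are
oblique.

To verify (\ref{isa}), denote first-order parts by dots. The quantities
$\dot\sigma_\pm$, $\dot\omega$ and $D\dot\lambda$ are linear in $\dot g$. By the
uniqueness of balanced surfaces, they vanish when $\dot g$ is pure gauge.
Products of waves with different covectors average to zero on both sides, so it
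suffices to treat a single covector $\ell$. If its tangential part vanishes,
the wave is plane-symmetric and the result is that of \cite{pl}.

Otherwise, rotate $(y,z)$ so that the tangential part is $p\,dy$, with
$p^2=2\ell_+\ell_-\ne0$. Adding a pure gauge wave $\ell_av_b+v_a\ell_b$ can set
$\dot g_{yb}=0$. Contracting this condition with $\ell^b$ shows that
$\ell^bv_b=0$. So the trace and divergence still vanish, and the right-hand
side of (\ref{isa}) is unchanged. The wave is now
\begin{equation}
\dot g=a_1(dz^2-\nu^2)+2a_2\,dz\,\nu,
\end{equation}
where $\nu$ is the unit normal one-form with $\nu_\pm=\pm\ell_\pm/p$, and $a_1$,
$a_2$ are sinusoidal functions of the phase. A coordinate torus displaced by
$\epsilon(f_+e_++f_-e_-)$ has
\begin{eqnarray}
&&\dot b_{\pm ij}=\tfrac12(\partial_\pm\dot g_{ij}-\partial_i\dot g_{j\pm}
-\partial_j\dot g_{i\pm})+\partial_i\partial_jf_\mp\\
&&\dot\omega_i=\tfrac12(\partial_-\dot g_{i+}-\partial_+\dot g_{i-})
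+\partial_i\dot\beta,\qquad\dot K=-\tfrac12\partial_y^2\dot g_{zz},
\end{eqnarray}
with all gradient terms in $\dot\omega$ collected in $\dot\beta$. Since $L$ acts
mode by mode, each of these quantities is independent of $z$ and has zero mean.
The conditions (\ref{bal}), (\ref{frame}) and (\ref{lam}) thus become
$\dot\theta_\pm=0$, $\dot\omega_y=0$ and $\partial_y^2\dot\lambda=-\dot K$. With
a prime for the derivative with respect to phase, they give
\begin{equation}
\dot\sigma_{\pm zz}=-\dot\sigma_{\pm yy}=\tfrac12\ell_\pm a_1',\qquad
\dot\sigma_{\pm yz}=\mp\tfrac12\ell_\pm a_2',\qquad
D\dot\lambda=\tfrac12pa_1'\,dy,\qquad\dot\omega=\tfrac12pa_2'\,dz.
\end{equation}
Substituting in (\ref{comp}) and using $p^2=2\ell_+\ell_-$,
\begin{equation}
16\pi\Theta^{(2)}_{\pm\pm}=(a_1'^2+a_2'^2)\ell_\pm^2,\qquad
16\pi\Theta^{(2)}_{+-}=(a_1'^2+a_2'^2)\ell_+\ell_-.
\end{equation}
On the other hand
$\partial_a\dot g_{cd}\,\partial_b\dot g^{cd}=2(a_1'^2+a_2'^2)\ell_a\ell_b$.
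This proves (\ref{isa}), which for a single wave holds even before averaging.

The calculation also interprets the term $W$, which is absent in plane
symmetry. A wave crossing the surface obliquely has non-zero $\ell_+\ell_-$, and
so contributes to the work density just as an oblique beam of null dust would.
Its two polarizations supply that contribution through $|D\lambda|^2$ and
$|\omega|^2$ respectively.

\end{document}
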